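\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
{\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}
 \newtheorem{lemma}{Lemma}
}

\begin{document}

\title[Prime factors of integers with dense divisors]{Prime factors of integers with dense divisors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weingartner found the average and normal order of the number of prime factors of the $t$-dense integers up to $x$, uniformly for $x\ge t\ge 2$. We give a short real-variable proof of his theorem, with the same error terms and the same uniformity. It requires no asymptotic formula for the number of $t$-dense integers, or for the number of those divisible by a given integer.
\end{abstract}

\maketitle

\section{Introduction}

A positive integer is called $t$-dense when each of its divisors other than $1$ is at most $t$ times the preceding divisor. For $t\ge2$, we write $\mathcal D$ for the set of these integers, $\mathcal D(x,t)=\mathcal D\cap[1,x]$ and $D(x,t)=|\mathcal D(x,t)|$. As usual, $\omega(n)$ counts the distinct prime factors of $n$, $\Omega(n)$ counts them with multiplicity, and $\log_2x=\log\log x$. Put
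$$
C:=(1-e^{-\gamma})^{-1},\qquad E(x,t):=C\log_2x-(C-1)\log_2t,
$$
where $\gamma$ is Euler's constant. Our aim is a simple proof of the following result of Weingartner \cite[Thm. 1]{W}.

\begin{theorem}\label{thmmain}
Let $\nu=\omega$ or $\nu=\Omega$. Uniformly for $x\ge t\ge2$,
\begin{equation}\label{mean}
\frac1{D(x,t)}\sum_{n\in\mathcal D(x,t)}\nu(n)=E(x,t)+O(1)
\end{equation}
and
\begin{equation}\label{var}
\frac1{D(x,t)}\sum_{n\in\mathcal D(x,t)}\bigl(\nu(n)-E(x,t)\bigr)^2\ll\log_23x.
\end{equation}
Consequently, if also $x\ge3$ and $\xi>0$,
\begin{equation}\label{norm}
\Bigl|\Bigl\{n\in\mathcal D(x,t):|\nu(n)-E(x,t)|>\xi\sqrt{\log_2x}\Bigr\}\Bigr|\ll\frac{D(x,t)}{\xi^2}.
\end{equation}
\end{theorem}

The condition $x\ge3$ only serves to keep $\log_2x$ positive and away from zero.

The proof in \cite{W} starts with an asymptotic formula for the number of multiples of $q$ in $\mathcal D(x,t)$, uniform in $q$ and $t$. This is obtained by induction on $\Omega(q)$, using the Laplace transform method of \cite{PDD} and the location of the complex poles studied in \cite{IDD3}. The constant factors for $\Omega(q)\le2$ are then estimated in several ranges by the method of \cite{CFAE}. Tenenbaum and Weingartner \cite{TW} later established an Erd\H os--Kac law on $\mathcal D(x,t)$ by estimating sums of $z^{\nu(n)}$ for complex $z$. Their argument also relies on Laplace inversion, and it quotes the moment estimates of \cite{W} (see \cite[Lemma 6.4]{TW}).

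We use none of this machinery. Besides the estimates of Chebyshev and Mertens, we quote three results, all of which are needed in \cite{W} as well. The first is Tenenbaum's criterion \cite[Lemma 2.2]{Ten86}: a product of primes $p_1\le\dots\le p_k$ is $t$-dense if and only if
\begin{equation}\label{crit}
p_j\le t\,p_1\cdots p_{j-1}\qquad(1\le j\le k).
\end{equation}
The second is the order of magnitude found by Saias \cite[Thm. 1]{Saias},
\begin{equation}\label{saias}
D(x,t)\asymp\frac{x\log t}{\log xt}\qquad(x\ge1,\ t\ge2),
\end{equation}
which is trivial for $x<t$. The third is the classical estimate \eqref{buch}, \eqref{Phi} for the number of integers without small prime factors.

From now on, $n$ runs through $\mathcal D$, $p$ runs through the primes, and implied constants are absolute. We write
$$
\ell:=\log t,\qquad L_n:=\log nt,\qquad \beta:=e^\gamma-1,\qquad
\lambda_n:=\frac1n\prod_{p\le nt}\Bigl(1-\frac1p\Bigr),
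$$
so that $C=1+1/\beta$, and we center $\omega(n)$ by setting
$$
f(n):=\omega(n)-C\log L_n+(C-1)\log\ell .
$$

There are two steps. The first proves an analogue of Theorem \ref{thmmain} for smooth weights, chosen so that the moments can be read off from exact identities. Let
$$
I(a):=\int_0^a\frac{1-e^{-v}}v\,dv,\qquad g(a):=e^{I(a)-a},
$$
and, for a function $F$ on $\mathcal D$, let
$$
\langle F\rangle_L:=\frac L\ell\sum_n\lambda_n\bigl(1-g(L_n/L)\bigr)F(n).
$$

\begin{theorem}\label{thmsmooth}
Uniformly for $t\ge2$ and $L\ge\ell$, we have
$$
\langle f\rangle_L\ll1,\qquad \langle f^2\rangle_L\ll\log2L .
$$
\end{theorem}

The weights are positive, and \eqref{var} follows quickly. For \eqref{mean} we must remove the weights without losing the cancellation. This is the second step. Let $w(u)$ be Buchstab's function, with $w(u)=0$ for $u<1$, and define
$$
S(y):=\sum_{n\le y}f(n),\qquad G(\log yt):=\frac{S(y)\log yt}{y\ell}\qquad(y>1/t),
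$$
$$
K(r):=e^{-\gamma}g(2\beta/r)-w(r-1)\qquad(r>0).
$$

\begin{theorem}\label{thmcontr}
We have
\begin{equation}\label{Knorm}
\int_0^\infty|K(r)|\,dr\le\kappa:=\tfrac72e^{-\gamma}-1=0.965\ldots
\end{equation}
and, uniformly for $t\ge2$ and $L\ge2\ell$,
\begin{equation}\label{inteq}
G(L)=\int_0^\infty G(L/r)K(r)\,dr+O(1).
\end{equation}
\end{theorem}

Since $\kappa<1$, this will show that $G(L)\ll1$ for $L\ge 2\ell$, which amounts to \eqref{mean}.

Several ingredients come from Weingartner's papers. The factorization in Lemma \ref{lemfac}, the weights $\lambda_n$, and an integral equation for $D(x,t)$ with kernel $e^{-\gamma}-w(r-1)$ are in \cite{PDD}. The function $I$, an estimate similar to Lemma \ref{lemrho}, and an integral equivalent to \eqref{gint} appear in the proof of \cite[Lemma 4]{CFAE}. What we add is the recursion for the weighted moments, and the use of Theorem \ref{thmsmooth} to change Weingartner's kernel into one of norm less than $1$.

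Section \ref{secweights} collects the identities for the weights. Theorems \ref{thmsmooth} and \ref{thmcontr} are proved in Sections \ref{secsmooth} and \ref{seccontr}, and Theorem \ref{thmmain} is deduced from them in Section \ref{secmain}.

\section{Weighted sums over $\mathcal D$}\label{secweights}

The derivative of $a-I(a)$ lies in $(0,a/2]$ and is asymptotic to $a/2$ as $a\to0$. Also, $I(a)=\log a+\gamma+o(1)$ as $a\to\infty$. Hence $g$ is decreasing and, for $a>0$,
\begin{equation}\label{gprop}
1-g(a)\le a^2/4,\qquad 1-g(a)\asymp\min(1,a^2),\qquad g(a)\ll(1+a)e^{-a}.
\end{equation}
The constant $C$ will arise from the integral
\begin{equation}\label{gint}
\int_0^\infty\frac{1-g(a)}{a^2}\,da=\biggl[\frac{e^{I(a)}-1}a\biggr]_0^\infty=e^\gamma-1=\beta .
\end{equation}

\begin{lemma}\label{lemtail}
Let $\psi(a):=\min(a^{1/2},a^{3/2})$. For $L>0$,
$$
\sum_{L_n\ge L}\lambda_n\le\sum_n\lambda_n\psi(L_n/L)\ll\frac\ell L .
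$$
In particular, $\sum_n\lambda_n(L_n/\ell)^{1/2}\ll1$.
\end{lemma}

\begin{proof}
By \eqref{saias} and partial summation, $\sum_{U\le L_n<2U}1/n\ll\ell$ for all $U>0$. Mertens' formula gives $\lambda_n\asymp1/(nL_n)$, so $\sum_{U\le L_n<2U}\lambda_n\ll\ell/U$. Multiply by $\psi(U/L)$ and sum over $U=2^jL$, $j\in\mathbb Z$. The last claim is the case $L=\ell$.
\end{proof}

\begin{lemma}\label{lemfac}
Every positive integer has exactly one representation $nb$ in which $n\in\mathcal D$ and $b$ has no prime factor $\le nt$.
\end{lemma}

\begin{proof}
Write the integer as $p_1\cdots p_k$ with $p_1\le\dots\le p_k$. The prime factors of $b$ must exceed those of $n$, so $n=p_1\cdots p_i$ for some $i\ge0$. This choice is admissible exactly when \eqref{crit} holds for $j\le i$ and, if $i<k$, fails for $j=i+1$.
\end{proof}

For $s\ge1$, put
$$
\lambda_n(s):=\frac1{n^s}\prod_{p\le nt}\Bigl(1-\frac1{p^s}\Bigr),
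$$
$$
Y_n(s):=\omega(n)-\sum_{p\le nt}\frac1{p^s},\qquad
B_n(s):=\sum_{p\le nt}\frac1{p^s}\Bigl(1-\frac1{p^s}\Bigr).
$$
We omit the argument when $s=1$, and we write
$$
A_n:=\sum_{p\le nt}\frac1p=\log L_n+O(1).
$$

\begin{lemma}\label{lemrho}
Let $0<\sigma\le2$, $a=\sigma L_n$ and $\rho_n:=t^{-\sigma}\lambda_n(1+\sigma)/\lambda_n$. Then
$$
\rho_n\ll g(a),\qquad \rho_n=g(a)+\sigma c_n+O\bigl(\sigma\min(1,a)\bigr),
$$
where $c_n\ll1$ does not depend on $\sigma$.
\end{lemma}

\begin{proof}
Let $y=nt$ and $\Delta(v):=\sum_{p\le v}(\log p)/p-\log v$, which is bounded for $v\ge1$. For $0<\tau\le2$, partial summation gives
$$
\sum_{p\le y}\frac{\log p}{p^{1+\tau}}=\frac{1-y^{-\tau}}\tau+\Delta(y)+O(1-y^{-\tau}).
$$
Replacing the denominators by $p^{1+\tau}-1$ adds $\sum_{p\le y}\frac{\log p}{p(p-1)}+O(\tau)$. Thus, with a bounded $c_n$ independent of $\tau$,
$$
\frac d{d\tau}\log\bigl(t^{-\tau}\lambda_n(1+\tau)\bigr)
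=-L_n+\frac{1-e^{-\tau L_n}}\tau+c_n+O\bigl(\min(1,\tau L_n)\bigr).
$$
Integration over $(0,\sigma)$ yields $\rho_n=g(a)\exp\{\sigma c_n+O(\sigma\min(1,a))\}$. Both claims follow, because $\sigma$ and $1-g(a)$ are $\ll\min(1,a)$.
\end{proof}

The first identity below is \cite[Lemma 1]{CFAE} when $s>1$, and a version of \eqref{gen} at $s=1$ is \cite[Lemma 3.3]{TW}. The other two identities are of the kind known in probability theory as Wald's identities.

\begin{lemma}\label{lemwald}
For $s\ge1$,
\begin{equation}\label{wald}
\sum_n\lambda_n(s)=1,\quad \sum_n\lambda_n(s)Y_n(s)=0,\quad \sum_n\lambda_n(s)\bigl(Y_n(s)^2-B_n(s)\bigr)=0 .
\end{equation}
Moreover,
\begin{equation}\label{crude}
\sum_n\lambda_n\bigl(1+A_n+Y_n^2\bigr)\ll\log2\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $s>1$ and $z>0$. Apply Lemma \ref{lemfac} to the terms of $\sum_{m\ge1}z^{\omega(m)}m^{-s}$ and divide by the Euler product of this series. The result is
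\begin{equation}\label{gen}
\sum_n\lambda_n(s)z^{\omega(n)}\prod_{p\le nt}\Bigl(1+\frac{z-1}{p^s}\Bigr)^{-1}=1 .
\end{equation}
Put $z=e^\theta$. The value and the first two derivatives at $\theta=0$ give \eqref{wald}. We may differentiate termwise, since $\sum_m2^{\omega(m)}m^{-s}$ and $\sum_pp^{-s}$ converge.

Now let $s\to1$ with $t$ fixed. Lemma \ref{lemrho} gives $\lambda_n(s)\ll t^{s-1}\lambda_n$, while $B_n(s)$ and $Y_n(s)-Y_n$ lie in $[0,A_n]$. The last claim of Lemma \ref{lemtail} shows that $\sum\lambda_n(1+A_n)\ll\log2\ell$ and $\sum\lambda_nA_n^2<\infty$. Fatou's lemma, applied to the third identity, gives $\sum\lambda_nY_n^2\le\sum\lambda_nA_n$. This proves \eqref{crude}, and \eqref{wald} at $s=1$ follows by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{thmsmooth}}\label{secsmooth}

Let $\sigma=1/L$, $a=L_n/L$ and $h=\beta^{-1}\log(L/\ell)$, so that $0\le h\ll\log2L$. By \eqref{gprop} and Lemma \ref{lemtail},
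\begin{equation}\label{logs}
\bigl\langle1+\log^2(L_n/L)\bigr\rangle_L\ll1 .
\end{equation}
Let $\rho_n$ be as in Lemma \ref{lemrho}, and put
$$
\delta_n:=Y_n(1+\sigma)-Y_n=\sum_{p\le nt}\frac{1-p^{-\sigma}}p .
$$
We multiply \eqref{wald} at $s=1+\sigma$ by $t^{-\sigma}$ and subtract it from \eqref{wald} at $s=1$. As $|B_n-B_n(1+\sigma)|\le\delta_n$, we get
\begin{align}
\sum_n\lambda_n(1-\rho_n)&=1-e^{-\ell/L},\label{id0}\\
\sum_n\lambda_n(1-\rho_n)Y_n&=\sum_n\lambda_n\rho_n\delta_n,\label{id1}\\
\sum_n\lambda_n(1-\rho_n)(Y_n^2-B_n)&=\sum_n\lambda_n\rho_n\delta_n\bigl(2Y_n+\delta_n+O(1)\bigr).\label{id2}
\end{align}
Inserting Lemma \ref{lemrho} into \eqref{id0}, and using $\min(1,a)\le a^{1/2}$ and the last claim of Lemma \ref{lemtail}, we find that
\begin{equation}\label{m0}
\langle1\rangle_L=H+O\bigl(\sqrt{\ell/L}\bigr),\qquad H:=1+\frac1\ell\sum_n\lambda_nc_n\ll1 .
\end{equation}
The number $H$ depends only on $t$, and its value will not be needed. Since $\rho_n=g(a)+O(\sigma)$, it follows from \eqref{crude} that the left sides of \eqref{id1} and \eqref{id2}, multiplied by $L/\ell$, are $\langle Y\rangle_L+O(1)$ and $\langle Y^2-B\rangle_L+O(1)$.

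Next, we express the right sides through lower moments. Mertens' estimate gives $0\le\delta_n\ll a$ and $\delta_n=a+O(\sigma+a^2)$. Considering $a\le1$ and $a>1$ separately, we obtain from Lemma \ref{lemrho} and \eqref{gprop} that
\begin{equation}\label{rd}
\rho_n\delta_n=\min(1,a)+O\bigl(\sigma+1-g(a)\bigr),\qquad \rho_n\delta_n^2\ll1-g(a).
\end{equation}
In the same two cases, \eqref{gprop} and \eqref{gint} give
$$
\frac1{\beta L}\int_\ell^L\bigl(1-g(L_n/U)\bigr)dU
=\frac a\beta\int_a^{L_n/\ell}\frac{1-g(v)}{v^2}\,dv
=\min(1,a)+O\Bigl(\frac\ell L+1-g(a)\Bigr).
$$
The main terms agree. Hence, whenever $\sum\lambda_n|F(n)|$ converges,
\begin{equation}\label{rec}
\frac L\ell\sum_n\lambda_n\rho_n\delta_nF(n)
=\frac1\beta\int_\ell^L\langle F\rangle_U\frac{dU}U+O\Bigl(\langle|F|\rangle_L+\sum_n\lambda_n|F(n)|\Bigr).
\end{equation}

With $F=1$, the right side of \eqref{rec} is $Hh+O(1)$, by \eqref{m0}. So \eqref{id1} yields
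\begin{equation}\label{m1}
\langle Y\rangle_L=Hh+O(1).
\end{equation}
By \eqref{logs}, $\langle B\rangle_L\le\langle A\rangle_L\ll\log2L$. Since $|Y_n|\le Y_n+2A_n$, we also have $\langle|Y|\rangle_L\ll\log2L$. In \eqref{id2} we now apply \eqref{rec} with $F=Y$ to the term $2Y_n$, the second part of \eqref{rd} to the term $\delta_n$, and \eqref{rec} with $F=1$ to the term $O(1)$. With \eqref{crude} and \eqref{m1}, this gives
\begin{equation}\label{m2}
\langle Y^2\rangle_L=\frac2\beta\int_\ell^L\langle Y\rangle_U\frac{dU}U+O(\log2L)=Hh^2+O(\log2L).
\end{equation}
Since $(h+h^2)\sqrt{\ell/L}\ll1$, the estimates \eqref{m0}, \eqref{m1} and \eqref{m2} imply
$$
\langle Y-h\rangle_L\ll1,\qquad \bigl\langle(Y-h)^2\bigr\rangle_L\ll\log2L .
$$
Finally, $f(n)=Y_n-h+O(1+|\log(L_n/L)|)$, and the theorem follows from \eqref{logs}. \qed

\section{Proof of Theorem \ref{thmcontr}}\label{seccontr}

Buchstab's function is continuous on $[1,\infty)$, with $uw(u)=1$ for $1\le u\le2$ and $(uw(u))'=w(u-1)$ for $u>2$. Let $\Phi(X,y)$ count the positive integers up to $X$ with no prime factor $\le y$. We quote the following from \cite[Ch. III.6]{Ten}; see also \cite[Sec. 2]{PDD}, where \eqref{Phi} is stated in this form. We have
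\begin{equation}\label{buch}
w(u)-e^{-\gamma}\ll e^{-u},\qquad w'(u)\ll e^{-u}\qquad(u\ge1),
\end{equation}
with right derivatives at $u=1,2$. For $X\ge y\ge2$ and $u=\log X/\log y$,
\begin{equation}\label{Phi}
\Phi(X,y)=e^\gamma Xw(u)\prod_{p\le y}\Bigl(1-\frac1p\Bigr)+O\Bigl(\frac y{\log y}+\frac{Xe^{-u/3}}{\log^2y}\Bigr).
\end{equation}

\begin{proof}[Proof of \eqref{Knorm}]
Let $W(u)=e^\gamma w(u)-1$. Then $(uW(u))'=W(u-1)$ for $u>2$, so \eqref{buch} gives $u|W(u)|\le\int_{u-1}^\infty|W(v)|\,dv$ there. Integrating over $u>2$, we get
$$
\int_2^\infty u|W(u)|\,du\le\int_1^\infty(v-1)|W(v)|\,dv,
$$
which rearranges to
$$
\int_1^\infty|W(u)|\,du\le\int_1^2u|W(u)|\,du=\int_1^2|e^\gamma-u|\,du=\beta^2-\beta+\tfrac12 .
$$
Let $J(r)=1-g(2\beta/r)$. We have $\int_0^\infty J=2\beta^2$ by \eqref{gint}, and $\int_2^\infty J\le\beta^2/2$ by \eqref{gprop}. Now $e^\gamma K(r)$ equals $1-J(r)$ for $r<2$, and $-J(r)-W(r-1)$ for $r\ge2$. Therefore
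\[
e^\gamma\int_0^\infty|K|\le2-\int_0^\infty J+2\int_2^\infty J+\int_1^\infty|W|\le\tfrac52-\beta=\tfrac72-e^\gamma.\qedhere
\]
\end{proof}

For $X\ge1$, let $R_n(X):=\Phi(X/n,nt)-X\lambda_n$. Lemmas \ref{lemfac} and \ref{lemwald} show that
\begin{equation}\label{sumR}
\sum_n\Phi(X/n,nt)=\lfloor X\rfloor,\qquad \sum_nR_n(X)=\lfloor X\rfloor-X .
\end{equation}
With $r=(\log Xt)/L_n$, we have
\begin{equation}\label{Rfine}
R_n(X)=1_{n\le X}+X\lambda_n\bigl(e^\gamma w(r-1)-1\bigr)
+O\Bigl(\frac{nt\,1_{n^2t\le X}+X\lambda_ne^{-r/3}}{L_n}\Bigr).
\end{equation}
Indeed, if $n^2t>X$, then $r<2$ and this holds without an error term. If $n^2t\le X$, it follows from \eqref{Phi}. In the latter case $nt/L_n\asymp X\lambda_n(nt)^{2-r}\le X\lambda_n2^{2-r}$, so in both cases
\begin{equation}\label{Rcrude}
R_n(X)\ll1_{n\le X}+X\lambda_ne^{-r/3}.
\end{equation}

In the rest of the paper, $x\ge t$ and $L=\log xt$. Thus $L\ge2\ell$, $L\asymp\log x$ and $D(x,t)\asymp x\ell/L$. Treating $n\le\sqrt x$ and $n>\sqrt x$ separately, we see that
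\begin{equation}\label{logsum}
\sum_{n\le x}|\log(L_n/L)|\ll\sqrt x\log2L+D(x,t)\ll x\ell/L .
\end{equation}

\begin{lemma}\label{lemR}
For $x\ge t\ge2$, we have $\sum_nf(n)R_n(x)\ll x\ell/L$.
\end{lemma}

\begin{proof}
The difference $\omega(n)-f(n)$ is the sum of $C\log(L_n/L)$ and a quantity of size $O(L)$ that does not depend on $n$. The contribution of the former is acceptable by \eqref{Rcrude}, \eqref{logsum} and Lemma \ref{lemtail}, and that of the latter by \eqref{sumR}. So we may replace $f$ by $\omega$.

As in \cite[Sec. 3]{W}, we count the multiples of $p$ by means of Lemma \ref{lemfac}:
$$
\lfloor x/p\rfloor=\sum_{n:\ p\mid n}\Phi\Bigl(\frac xn,nt\Bigr)+\sum_{n:\ nt<p}\Phi\Bigl(\frac x{np},nt\Bigr).
$$
By \eqref{sumR} with $X=x/p$, the first sum equals $\sum_{nt\ge p}\Phi(x/np,nt)$. We sum over $p$ and subtract the identity $x\sum\lambda_n\omega(n)=x\sum\lambda_nA_n$ from \eqref{wald}, to get
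$$
\sum_n\omega(n)R_n(x)=\sum_p\ \sum_{n:\ nt\ge p}R_n(x/p).
$$

If $nt\ge p>\sqrt x$, then $R_n(x/p)=1_{np\le x}-x\lambda_n/p$. The integer $np$ is $t$-dense by \eqref{crit}, and it determines $p$ when $np\le x$. By Lemma \ref{lemtail}, the primes $p>\sqrt x$ therefore contribute
$$
\ll D(x,t)+\sum_{p>\sqrt x}\frac{x\ell}{p\log p}\ll\frac{x\ell}L .
$$

If $p\le\sqrt x$, then $\log(xt/p)\ge L/2$. By \eqref{sumR} and \eqref{Rcrude},
$$
\sum_{n:\ nt\ge p}R_n(x/p)=O(1)-\sum_{n:\ nt<p}R_n(x/p)\ll\sqrt x+\frac xp\sum_{n:\ nt<p}\lambda_ne^{-L/(6L_n)} .
$$
There are $O(\sqrt x/L)$ such primes, and $\sum_{nt<p\le\sqrt x}1/p\ll L/L_n$. Their total contribution is
$$
\ll\frac xL+x\sum_n\lambda_n\frac L{L_n}e^{-L/(6L_n)}\ll\frac{x\ell}L,
$$
again by Lemma \ref{lemtail}.
\end{proof}

\begin{proof}[Proof of \eqref{inteq}]
We insert \eqref{Rfine} into Lemma \ref{lemR}. With the trivial bound $f(n)\ll L_n$, the error term contributes
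$$
\ll\sqrt{xt}\,D\bigl(\sqrt{x/t},t\bigr)+x\sum_n\lambda_ne^{-L/(3L_n)}\ll\frac{x\ell}L,
$$
by \eqref{saias} and Lemma \ref{lemtail}. Hence
$$
\frac{S(x)}x=\sum_nf(n)\lambda_n\bigl(1-e^\gamma w(L/L_n-1)\bigr)+O(\ell/L).
$$
Theorem \ref{thmsmooth}, applied at $L/(2\beta)>\ell$, says that
$$
0=\sum_nf(n)\lambda_n\bigl(1-g(2\beta L_n/L)\bigr)+O(\ell/L).
$$
The difference of these two equations is
$$
\frac{S(x)}x=\sum_nf(n)\,e^\gamma\lambda_nK(L/L_n)+O(\ell/L).
$$
By Mertens' formula, $e^\gamma\lambda_n=1/(nL_n)+O(\lambda_n/L_n)$. The error term is acceptable by Lemma \ref{lemtail}, since $f(n)\ll L_n$ and $K(r)\ll\min(1,r^{-2})$. Writing $\varphi(r)=rK(r)$, we arrive at
$$
G(L)=\frac1\ell\sum_n\frac{f(n)}n\,\varphi(L/L_n)+O(1).
$$

The function $\varphi$ has bounded variation on $(0,\infty)$. Indeed, on $(0,2)$ it is bounded and increases from $0$. On $[2,\infty)$ it is the sum of a smooth function of $1/r\in[0,\frac12]$ and of $r(e^{-\gamma}-w(r-1))$, to which \eqref{buch} applies. Also, $S(y)\ll D(y,t)\log yt\ll y\ell$ for $y\ge1$. Partial summation therefore gives
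$$
G(L)=\frac1\ell\int_1^\infty\frac{S(y)}{y^2}\,\varphi\Bigl(\frac L{\log yt}\Bigr)dy+O(1).
$$
The substitution $r=L/\log yt$ turns this into \eqref{inteq}, as $G(U)=0$ for $U<\ell$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secmain}

We will use the relation
\begin{equation}\label{center}
\omega(n)-E(x,t)=f(n)+C\log(L_n/L)+O(1).
\end{equation}

\begin{proof}[Proof of \eqref{var} and \eqref{norm}]
Let $F(n)=1+(\omega(n)-E(x,t))^2$. By \eqref{center}, \eqref{logs} and Theorem \ref{thmsmooth}, we have $\langle F\rangle_L\ll\log2L$. To pass to an unweighted sum, we use Chebyshev's device of inserting a factor $\log n$.

Let $n=p_1\cdots p_k>1$ be $t$-dense, with $p_1\le\dots\le p_k$. Let $j\le k$ be the least index with $p_k\le tp_1\cdots p_{j-1}$, and put $b=p_j\cdots p_k$. By the minimality of $j$, we have $n/b\le p_k^2\le b^2$, so that
$$
\log n\le3\log b=3\sum_{p^i\mid b,\ i\ge1}\log p .
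$$
If $p^i\mid b$ and $m=n/p^i$, then $m\in\mathcal D$ and $p\le mt$, by \eqref{crit} and the choice of $j$. Moreover, $F(n)\le3F(m)$. It follows that
$$
\sum_{n\le x}F(n)\log n\le9\sum_{m\in\mathcal D(x,t)}F(m)\sum_{\substack{p\le mt,\ i\ge1\\ p^i\le x/m}}\log p .
$$
The inner sum is $\ll\min(x/m,\,mt\log x)\ll xL_m/(mL)$. Here the last step is clear if $L_m\ge L/4$, and otherwise follows from $m^2t\le\sqrt x$. For $m\le x$, \eqref{gprop} gives $L_m/(mL)\asymp L\lambda_m(1-g(L_m/L))$. Thus
$$
\sum_{n\le x}F(n)\log n\ll x\ell\,\langle F\rangle_L\ll x\ell\log2L .
$$
Since $\sum_{n\le\sqrt x}F(n)\ll\sqrt xL^2\ll x/L$, this proves \eqref{var} for $\nu=\omega$.

We pass to $\Omega$ essentially as in \cite{W}. If $q^2$ is the largest square dividing $n$, then $\Omega(n)-\omega(n)\le2\Omega(q)\ll\log q$, and $n/q^2$ is $q^2t$-dense by \eqref{crit}. So \eqref{saias} yields
\begin{equation}\label{Omega}
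\sum_{n\le x}\bigl(\Omega(n)-\omega(n)\bigr)^2\ll\sum_{q\le\sqrt x}(\log q)^2\,\frac{x\log(q^2t)}{q^2L}\ll D(x,t).
\end{equation}
Hence \eqref{var} holds for $\nu=\Omega$ too. Chebyshev's inequality gives \eqref{norm}.
\end{proof}

\begin{proof}[Proof of \eqref{mean}]
By \eqref{Omega}, it suffices to treat $\nu=\omega$. From \eqref{center} and \eqref{logsum},
$$
\sum_{n\le x}\bigl(\omega(n)-E(x,t)\bigr)=\frac{x\ell}L\bigl(G(L)+O(1)\bigr).
$$
We must therefore show that $G(L)\ll1$ for $L\ge2\ell$. By \eqref{var} and the Cauchy--Schwarz inequality, we already know that $G(L)\ll\sqrt{\log2L}$ in this range.

If $1<y<t$, then every positive integer $n\le y$ is $t$-dense and satisfies $f(n)=\omega(n)-\sum_{p\le t}1/p+O(1)$. Summing over $n$ gives $S(y)/y\ll1+\sum_{y<p\le t}1/p$, and so
$$
G(U)\ll1+\log\frac\ell{U-\ell}\qquad(\ell<U<2\ell).
$$
As $rK(r)$ is bounded, the range $L/r<2\ell$ contributes $\ll\int_\ell^{2\ell}|G(U)|\,dU/U\ll1$ to the integral in \eqref{inteq}.

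Fix $t$ and $0<\varepsilon\le1$. Let $M$ be the least nonnegative number such that
$$
|G(U)|\le M+\varepsilon\log(U/\ell)\qquad(U\ge2\ell).
$$
It is finite, since $G(U)\ll\sqrt{\log2U}$. For $L\ge2\ell$, Theorem \ref{thmcontr} gives
\begin{align*}
|G(L)|&\le\int_0^\infty\bigl(M+\varepsilon\log(L/\ell)+|\log r|\bigr)|K(r)|\,dr+O(1)\\
&\le\kappa M+\varepsilon\log(L/\ell)+O(1).
\end{align*}
Hence $M\le\kappa M+O(1)$. Since $\kappa<1$, the number $M$ is bounded independently of $t$ and $\varepsilon$. Letting $\varepsilon\to0$ shows that $G(L)\ll1$, as required.
\end{proof}

\end{document}
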